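\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Ag}{\mathsf{Ag}}
\newcommand{\Prp}{\mathsf{Prp}}
\newcommand{\Act}{\mathsf{Act}}
\newcommand{\pre}{\mathsf{pre}}
\newcommand{\post}{\mathsf{post}}
\newcommand{\Lib}{\mathcal{L}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\PlanEx}{\mathsf{PlanEx}}
\newcommand{\Rch}{\mathsf{Rch}}
\newcommand{\live}{\mathsf{live}}
\newcommand{\gate}{\mathsf{gate}}
\newcommand{\chk}{\mathsf{chk}}
\newcommand{\cmd}[1]{\mathsf{#1}}

\title{A Dichotomy for the Plan Existence Problem}
\author{Claude}
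\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The plan existence problem asks whether some sequence of given epistemic actions
leads from an initial state to a goal. We classify this problem for every class
of event frames from which the actions may be built, for any number of agents
and arbitrary accessibility relations. Either every task has finitely many
reachable states up to bisimulation, or the problem is undecidable even with no
postconditions and with preconditions and goals of modal depth at most $1$.
For a finite class of frames, the first case is solvable in elementary time,
and a combinatorial test on the frames tells the two cases apart.
\end{abstract}

\section{Introduction}

Epistemic planning~\cite{BA11,BCPS20} is planning in which goals and actions
refer to what agents know or believe. A state is a pointed Kripke model, and an
action changes it by the product update of dynamic epistemic logic~\cite{BMS98}.
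An action has two ingredients. Its \emph{event frame} describes how the agents
observe it: in public, in private, with suspicion, or not at all. Its
\emph{preconditions} and \emph{postconditions} describe when each event can
occur and which facts it changes. The \emph{plan existence problem} asks whether
a goal can be reached with a given set of actions.

The problem is undecidable~\cite{BA11,AB13}, and decidable fragments have been
sought by restricting either ingredient. The effect of bounding the modal depth
of the formulas is now known. Propositional pre- and postconditions give
decidability~\cite{YWL13,AMP14}. Without postconditions, the problem is
undecidable for preconditions of depth $2$~\cite{CMS16}, and Achilleos recently
lowered this to depth $1$~\cite{Ach26}. He suggests that modal depth is the
wrong measure of hardness.

Less is known about the frames, although actions are commonly specified through
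them. For instance, the input language of the 2026 planning competition builds
actions from libraries of observation patterns~\cite{IPC26}. A single agent with
negative introspection gives a decidable problem, while the other standard
logics give undecidable ones~\cite{BA11,AB13,Ach26}. Singletons, chains and
trees have been studied with propositional preconditions~\cite{BJS15}. The work
closest to ours is by Sadzik~\cite{Sad06}. He characterises, by a pebble game,
the frames for which iterated update with \emph{propositional} preconditions
reaches finitely many states, and he proves stabilisation for S5 actions whose
agents are ordered by how much they observe. Such orderings also give decidable
games with propositional actions~\cite{MPS19}, and they underlie the exact
criterion of Finkbeiner and Schewe for distributed synthesis~\cite{FS05}.
To our knowledge, no decidability criterion for arbitrary event frames has been
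given.

\paragraph*{Our contribution}
Call any class $\Lib$ of event frames a \emph{library}, and write $\PlanEx(\Lib)$
for plan existence with actions built on frames from $\Lib$. We divide libraries
into \emph{tame} and \emph{wild} ones by a condition on paths in their frames
(Definition~\ref{def:wild}), and we prove the following.

\begin{theorem}\label{thm:main}
Let $\Lib$ be a library.
\begin{enumerate}
\item If $\Lib$ is tame, then every task over $\Lib$, with arbitrary pre- and
postconditions, has finitely many reachable states up to bisimilarity, and
$\PlanEx(\Lib)$ is decidable. If $\Lib$ is also finite, then $\PlanEx(\Lib)$ is
decidable in elementary time.
\item If $\Lib$ is wild, then $\PlanEx(\Lib)$ is undecidable. This holds for tasks
with no postconditions, with preconditions and goal of modal depth at most $1$,
and with an initial state whose accessibility relations are all total.
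\end{enumerate}
Deciding whether a finite library is tame is $\mathsf{PSPACE}$-complete.
\end{theorem}

Thus a restriction on event frames yields decidability only when it makes the
state space finite. Whenever $\PlanEx(\Lib)$ is decidable at all, it is decided by
breadth-first search with bisimulation contraction, which is the baseline planner
of~\cite{IPC26}.

The undecidability results of~\cite{Ach26} follow by inspecting fixed frames with
two or three events. The theorem also applies to false beliefs. One KD45 frame
with three events, in which an agent is unsure whether another agent noticed
something, is already wild. Finally, the theorem shows that planning under the
commutativity axiom of Burigana et al.~\cite{BFMT23} is undecidable, contrary to
the main result of that paper. We locate the error in Remark~\ref{rem:comm}.

\subparagraph*{Our proofs.}
The reduction takes three ideas from~\cite{Ach26}: a candidate solution of Post's
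Correspondence Problem is first written and then erased, a world is marked by
the successors it has lost, and new worlds are copied from a loop placed in front
of the encoding. The difficulty here is that we cannot design the event frames.
A given frame creates many unintended worlds and edges, and it may take many
actions to write one symbol. We show that all the unintended worlds can be left
in place. For tame libraries, we show that every long path passes through points
at which it can be spliced with other paths, and this bounds the bisimulation game.

Section~\ref{sec:back} fixes notation, and Section~\ref{sec:crit} gives the
criterion. Sections~\ref{sec:wild} and~\ref{sec:tame} treat wild and tame
libraries. Section~\ref{sec:cons} adds frame conditions on the states and
combines the dichotomy with bounds on modal depth.

\section{Background}\label{sec:back}

We fix a finite non-empty set $\Ag$ of agents. Each task has its own finite set
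$\Prp$ of atoms. Formulas are given by
\[
\varphi ::= \bot \mid p \mid \neg\varphi \mid \varphi\land\varphi \mid K_a\varphi
\qquad (p\in\Prp,\ a\in\Ag).
\]
We write $\Diamond\varphi$ for $\bigvee_{a\in\Ag}\neg K_a\neg\varphi$. The
\emph{modal depth} of a formula is the greatest nesting of operators $K_a$ in it.

A \emph{frame} is a finite set with a binary relation $\to_a$ for each agent $a$.
A \emph{run} on a word $u=a_1\cdots a_k\in\Ag^*$ is a path
$x_0\to_{a_1}x_1\cdots\to_{a_k}x_k$, and we write $x_0\to_u x_k$ if there is one.
A \emph{model} is a frame whose elements, called worlds, carry a valuation
$V(w)\subseteq\Prp$. The formula $K_a\varphi$ holds at $w$ if $\varphi$ holds at
all $w'$ with $w\to_a w'$. An \emph{epistemic state} is a model with a designated
world, at which formulas are evaluated.

An \emph{event frame} is a frame with a designated element. Its elements are
called events. An \emph{action} $A$ is an event frame together with formulas
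$\pre(e)$ and $\post(e)(p)$ for each event $e$ and atom $p$. It has
\emph{no postconditions} if $\post(e)(p)=p$ throughout. It \emph{applies} to a
state $s$ if the designated world satisfies the precondition of the designated
event. In that case, the state $s\times A$ has the worlds $(w,e)$ such that
$w\models\pre(e)$, with
\[
(w,e)\to_a(w',e')\iff w\to_a w'\text{ and }e\to_a e',\qquad
V(w,e)=\{p\mid w\models\post(e)(p)\}.
\]
Its designated world is the pair of designated elements. We call $(w,e)$ a
\emph{copy} of $w$.

\begin{definition}[Plan Existence Problem]
A \emph{task over a library} $\Lib$ consists of an initial state $s_I$, a finite
set $\Act$ of actions whose event frames belong to $\Lib$, and a goal formula.
The \emph{reachable} states are those of the form
$s_I\times A_1\times\dots\times A_n$, where $n\ge0$ and each $A_i\in\Act$ applies
in turn. Given a task over $\Lib$, the problem $\PlanEx(\Lib)$ asks whether a
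reachable state satisfies the goal. A sequence of actions that leads to such a
state is a \emph{plan}.
\end{definition}

An algorithm for $\PlanEx(\Lib)$ is not required to check that its input is over
$\Lib$.

\paragraph*{Bisimulation}
We write $x\sim_0 y$ if the worlds $x$ and $y$ have the same valuation. We write
$x\sim_{k+1}y$ if $x\sim_0y$ and, for each $a$, every $a$-successor of either
world is $\sim_k$-related to an $a$-successor of the other. On finite models,
bisimilarity $\sim$ is the intersection of the relations $\sim_k$. It preserves
formulas and is preserved by actions. The \emph{contraction} of a state keeps the
worlds reachable from the designated one and identifies bisimilar worlds.
Bisimilar states have isomorphic contractions. Hence, if a task has finitely many
reachable states up to bisimilarity, then breadth-first search through their
contractions terminates and decides it.

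\paragraph*{Post's Correspondence Problem}
An instance consists of pairs $(X_1,Y_1),\dots,(X_n,Y_n)$ of non-empty binary
words. A \emph{match} is a non-empty sequence $i_1,\dots,i_k$ with
$X_{i_1}\cdots X_{i_k}=Y_{i_1}\cdots Y_{i_k}$. It is undecidable whether an
instance has a match~\cite{Post46}.

\section{Tame and Wild Libraries}\label{sec:crit}

We read an event frame as a nondeterministic automaton over $\Ag$. The pattern
that matters is a passage from one cycle to another that cannot be undone in the
next step.

\begin{definition}
Let $F$ be an event frame with designated event $r$, let $v\in\Ag^*$, and let
$u=au'$ with $a\in\Ag$. A \emph{ratchet} of $F$ at $(v,u)$ is a triple of events
$p,p',q$ such that
\[
r\to_v p,\qquad p\to_a p'\to_{u'}p,\qquad p\to_u q\to_u q,\qquad q\not\to_a p'.
\]
\end{definition}

\begin{definition}\label{def:wild}
A library $\Lib$ is \emph{wild} if there are words $v$ and
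$u=a_0\cdots a_{m-1}$, with $m\ge1$, such that for every $t\in\{0,\dots,m-1\}$
some frame of $\Lib$ has a ratchet at
\[
(\,v\,a_0\cdots a_{t-1},\ \ a_t\cdots a_{m-1}\,a_0\cdots a_{t-1}\,).
\]
Otherwise $\Lib$ is \emph{tame}.
\end{definition}

So there must be a ratchet at every position of the loop $u$, and different
positions may use different frames. The pattern $p\to_up\to_uq\to_uq$ is familiar
from the ambiguity of finite automata~\cite{WS91}. The missing edge and the
quantification over positions are what we add to it.

\begin{example}\label{ex:wild}
The following libraries are wild, with $v=\varepsilon$. In each case we take
$p=p'=e$, where $e$ is the designated event.
\begin{enumerate}
\item[(a)] One agent $a$, and the reflexive closure of $e\to_a f$. Take $u=a$
and $q=f$. This is an S4 frame.
\item[(b)] One agent $a$, and the reflexive and symmetric closure of
$e\to_af\to_ag$. Take $u=aa$ and $q=g$. This is a KTB frame.
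\item[(c)] Two S5 frames $F_a,F_b$ on $\{e,f\}$. In $F_c$, the relation of agent
$c$ is the identity and all other relations are total. Take $u=ab$ and $q=f$,
using $F_a$ for $t=0$ and $F_b$ for $t=1$.
\item[(d)] One KD45 frame on $\{e,f,n\}$, where $\to_a$ is
$\{e,f\}^2\cup\{(n,n)\}$ and $\to_b$ is $\{(e,e),(f,n),(n,n)\}$. Agent $a$ cannot
tell the event $e$, which $b$ notices, from the event $f$, which $b$ mistakes for
$n$. Take $u=abab$ and $q=n$.
\end{enumerate}
\end{example}

\begin{example}
The following libraries are tame.
\begin{enumerate}
\item[(a)] All frames in which each event has at most one successor per agent,
such as those of public and fully private announcements. Here $p\to_up$ and
$p\to_uq$ force $q=p$. These frames have no ratchets, so adding them to a tame
library keeps it tame.
\item[(b)] All Euclidean frames for one agent. The events reachable from $r$ in
one or more steps form a clique, which would contain $q$ and $p'$.
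\item[(c)] All S5 frames in which the relations are nested according to one fixed
order of the agents, as in~\cite{Sad06}. Choose $t$ so that $a_t$ is the least
informed agent in $u$. Then $p,p',q$ would lie in one class of $\to_{a_t}$.
\item[(d)] The one-agent frame with edges $x_i\to y_i$ and $y_i\to x_j$, for
$i,j\in\{0,1\}$, and with $x_0$ designated. Its cycles have even length, and it
has no ratchet after a prefix of odd length. The same frame with $y_0$ designated
is tame for the symmetric reason. The two together are wild, with $u=aa$.
\end{enumerate}
\end{example}

For a finite library, let $E$ be the disjoint union of its sets of events, and
let $\rho(w)\subseteq E^2$ be the relation $\to_w$. We compose relations from left
to right, so $\rho$ is a morphism from $\Ag^*$ onto a finite monoid $S$.

\begin{proposition}\label{prop:pspace}
Given a set of agents and a finite library, it is $\mathsf{PSPACE}$-complete to
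decide whether the library is wild.
\end{proposition}

\begin{proof}
For $u=gah$, the existence of a ratchet at $(vg,ahg)$ depends only on $\rho(v)$,
$\rho(g)$, $a$ and $\rho(h)$. Guess $v$ letter by letter, keeping only $\rho(v)$.
Then guess $u$ letter by letter, keeping $\rho(g)$ and a guess for $\rho(h)$, and
check for a ratchet at each letter. Check also that each guess equals the next
one multiplied on the left by the image of the next letter, and that the last
guess is the identity. This takes nondeterministic polynomial space.

For hardness, we reduce from the problem of whether deterministic automata
$D_1,\dots,D_k$ over $\Sigma$, with $k\ge2$, accept a common word~\cite{Koz77}.
Let $\Ag=\Sigma\cup\{\#_1,\dots,\#_k\}$. Extend $D_i$ with fresh states so that
it can read $\#_1\cdots\#_k$ from any accepting state and return to its initial
state. An event of $F_i$ is a state of this partial automaton together with a
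bit, and the initial state with bit $0$ is designated. The state follows the
automaton. The bit may change on the letters $\#_j$ with $j\ne i$, and on no
others.

If all $D_i$ accept $w$, then $v=\varepsilon$ and $u=w\#_1\cdots\#_k$ witness
wildness: use $F_i$ at $\#_i$ and $F_1$ at letters of $\Sigma$, with $p$ and $q$
differing in the bit. Conversely, let $v,u$ witness wildness. By determinism,
$p$ and $q$ in any ratchet differ exactly in the bit. So $u$ contains some
$\#_j$, and as it labels a cycle, it contains all of them. The first letter of a
ratchet must preserve the bit, so the ratchet at $\#_i$ lies in $F_i$. Hence every
$F_i$ has a run on $vuuu\cdots$ from its designated event, and every $D_i$ accepts
the prefix before the first $\#_1$.
\end{proof}

\section{The Plan Existence Problem is Undecidable for Wild Libraries}
\label{sec:wild}

Fix a wild library $\Lib$, with witnesses $v$ and $u=a_0\cdots a_{m-1}$. Write
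$vu=d_1\cdots d_s$, and put $P=3m$ and $N=s+P$. The ratchet at position $t$
provides a frame $F^t\in\Lib$ and four runs in it. We omit the superscript $t$ on
the runs, and we read the indices of $a$, $\alpha$ and $\beta$ modulo $m$.
\begin{itemize}
\item Two cycles $\alpha_y\to_{a_y}\alpha_{y+1}$ and $\beta_y\to_{a_y}\beta_{y+1}$,
through $\alpha_t=p$, $\alpha_{t+1}=p'$ and $\beta_t=q$. They satisfy
\begin{equation}\label{eq:ratchet}
\beta_t\not\to_{a_t}\alpha_{t+1},\qquad\text{and hence}\qquad\beta_t\ne\alpha_t .
\end{equation}
\item A run $\tau_0,\dots,\tau_m$ on $a_t\cdots a_{t+m-1}$, from $\tau_0=\alpha_t$
to $\tau_m=\beta_t$.
\item A run $\sigma_0,\dots,\sigma_s$ on $vu$, from the designated event to
$\sigma_s=\alpha_0$. It reaches $p$ and then follows $\alpha$.
\end{itemize}
We know nothing about the other edges of $F^t$, and the proof must not depend on
them.

\subsection{A Program with Four Queues}

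Fix an instance $(X_i,Y_i)_{i\le n}$ of Post's problem. We use four first-in
first-out queues of bits, initially empty. The operation $\cmd{push}(b)$ appends
$b$. For $T\subseteq\{0,1\}$, the operation $\cmd{pop}(T)$ removes the oldest
entry if there is one and it belongs to $T$, and otherwise does nothing.
A \emph{command} performs the operations in its row below $P$ times over.
\begin{center}
\begin{tabular}{l|llll}
command & queue 1 & queue 2 & queue 3 & queue 4\\ \hline
$\cmd{start}$ & $\cmd{pop}(\emptyset)$ & $\cmd{pop}(\emptyset)$
 & $\cmd{push}(0)$ & $\cmd{push}(0)$\\
$\cmd{top}(b)$ & $\cmd{push}(b)$ & $\cmd{pop}(\emptyset)$
 & $\cmd{push}(b)$ & $\cmd{pop}(\emptyset)$\\
$\cmd{bot}(b)$ & $\cmd{pop}(\emptyset)$ & $\cmd{push}(b)$
 & $\cmd{pop}(\emptyset)$ & $\cmd{push}(b)$\\
$\cmd{read}(b)$ & $\cmd{pop}(\{b\})$ & $\cmd{pop}(\{b\})$
 & $\cmd{pop}(\{0,1\})$ & $\cmd{pop}(\{0,1\})$
\end{tabular}
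\end{center}
Let $C_i$ list $\cmd{top}(b)$ for the bits $b$ of $X_i$, followed by
$\cmd{bot}(b)$ for the bits of $Y_i$. The \emph{program} is the directed graph
with one node for each occurrence of a command in the regular expression
\[
\cmd{start}\ (C_1+\dots+C_n)^+\ (\cmd{read}(0)+\cmd{read}(1))^* .
\]
There is an edge $\nu'\to\nu$ if the occurrence $\nu$ can come directly after
$\nu'$. The node $\nu_0$ of $\cmd{start}$ has no incoming edges. A node is
\emph{final} if a word of the language can end with it. An \emph{execution} is a
walk from $\nu_0$ to a final node, so the executions spell exactly the words of
the language.

\begin{lemma}\label{lem:program}
The instance has a match if and only if some execution leaves queues $1$ and $2$
empty and queues $3$ and $4$ non-empty.
\end{lemma}

\begin{proof}
An execution writes $X=X_{i_1}\cdots X_{i_k}$ and $Y=Y_{i_1}\cdots Y_{i_k}$, with
$k\ge1$, and then reads an arbitrary word $Z$. Let $\widehat X$ and $\widehat Z$
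be $X$ and $Z$ with every bit repeated $P$ times. Queue $3$ ends non-empty if and
only if $|Z|\le|X|$. Queue $1$ ends empty if $X=Z$, and it ends empty only if
$\widehat X$ is a subsequence of $\widehat Z$. So both conditions hold exactly
when $X=Z$. Likewise, the conditions on queues $2$ and $4$ hold exactly when $Y=Z$.
\end{proof}

\subsection{The Epistemic States}

We build a state $\M$ with five \emph{tracks}. Tracks $1$ to $4$ hold the queues,
and their \emph{labels} are $0$ and $1$. Track $0$ makes the plan follow the
program, and its labels are the nodes of the program. The worlds of $\M$ are:
\begin{itemize}
\item the designated \emph{root}, and \emph{gates} $\gate_1,\dots,\gate_N$;
\item on each track, one \emph{stem world} of each \emph{level} $1,\dots,s$;
\item on each track and for each \emph{position} $y\in\mathbb Z_P$, one
\emph{flag}, and one \emph{cell} for each label.
\end{itemize}
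The root has $d_1$-edges to the gates and to the stem worlds of level $1$. All
other edges stay within a track. The stem world of level $\ell-1$ has a
$d_\ell$-edge to that of level $\ell$. The stem world of level $s$ has
$a_0$-edges to the cells at position $1$. Each cell at position $y$ has
$a_y$-edges to all cells at position $y+1$ and to the flag at position $y+1$.
Since $m$ divides $P$, the agent $a_y$ is well defined.

Each world of $\M$ has its own atom, true only there. Our actions have no
postconditions, so copies inherit these atoms. We may therefore speak of the
root, gates, stem worlds, flags and cells of every later state. Their tracks,
levels, positions and labels are expressible by propositional formulas.

A cell is \emph{hot} if it has a flag as a successor, and \emph{cold} otherwise.
Both properties are expressible at modal depth $1$. In $\M$ all cells are hot.
The hot cells serve as a supply from which the cold cells are copied, and the
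cold cells hold the data. Hot and cold cells will both multiply in ways that we
do not control.

\subsection{The Epistemic Actions}

To \emph{give} an event $e$ to the worlds that satisfy $\psi$ means to make
$\psi$ a disjunct of $\pre(e)$. An event that is given to no world has
precondition $\bot$.

\subsubsection{Writing and Erasing}

For each node $\nu$ and each $j\in\{1,\dots,P\}$ we define an action $(\nu,j)$,
called a \emph{step}. We say that $(\nu,j)$ \emph{may follow} $(\nu',j')$ if
either $\nu=\nu'$ and $j=j'+1$, or $\nu'\to\nu$, $j'=P$ and $j=1$. The
\emph{position} of the step is $z=-j\bmod P$, and its event frame is $F^t$ for
$t=z\bmod m$.

On each track, the step has a \emph{keep formula} $\kappa$, and it may
\emph{write} a label.
\begin{itemize}
\item If the command of $\nu$ performs $\cmd{push}(b)$ on queue $i$, then the
step writes $b$ on track $i$, with $\kappa=\top$.
\item If it performs $\cmd{pop}(T)$ on queue $i$, then the step does not write on
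track $i$, and $\kappa$ is ``$\Diamond\top$, or the label is not in $T$''.
\item On track $0$ the step writes $\nu$, and $\kappa$ is ``$\Diamond\top$, and
the label and position are $\nu'$ and $-j'$ for some step $(\nu',j')$ that
$(\nu,j)$ may follow''. For the one step $(\nu_0,2)$, we omit the conjunct
$\Diamond\top$.
\end{itemize}
The preconditions are set by four rules.
\begin{enumerate}
\item[(R1)] The root gets $\sigma_0$ if it satisfies $\Diamond\gate_N$. The gates
get $\sigma_1$, and the stem worlds of level $\ell$ get $\sigma_\ell$.
\item[(R2)] Hot cells and flags at position $y$ get $\alpha_y$.
\item[(R3)] A cold cell at position $y$ that satisfies the keep formula of its
track gets $\beta_y$ if the step writes on that track, and $\alpha_y$ otherwise.
\item[(R4)] On a track where the step writes $\lambda$, the hot cells at position
$z-m+k$ get $\tau_k$ for $0<k<m$, and the flags at position $z-m+k$ get $\tau_k$
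for $0<k\le m$. The hot cells with position $z$ and label $\lambda$ get
$\tau_m=\beta_z$. We call these last copies \emph{new}.
\end{enumerate}
All preconditions have modal depth at most $1$. The root, the gates and the stem
worlds have exactly one copy each, and the edges among them persist. In
particular, every sequence of steps applies to $\M$.

\begin{lemma}\label{lem:step}
After any sequence of steps applied to $\M$, all successors of cold cells are
cold cells. Moreover, in each step:
\begin{enumerate}
\item a cold cell has one copy if it satisfies the keep formula, and none
otherwise, and this copy is cold;
\item a new cell is cold, and all its successors are copies of cold cells;
\item every other copy of a hot cell is hot.
\end{enumerate}
\end{lemma}

\begin{proof}
The first sentence holds in $\M$. Assume that it holds before a step. Only (R3)
gives events to cold cells, and the successors of a copy are copies of
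successors. This proves (1).

A new cell carries the event $\beta_z$, and its successors lie at position $z+1$
along $a_z$-edges. Since $P\ge m+2$, rule (R4) does not concern position $z+1$.
So the hot cells and flags at that position get only $\alpha_{z+1}$, and
by~\eqref{eq:ratchet} their copies are not successors of the new cell. This
proves (2).

For (3), a hot cell at position $y$ has a flag successor at position $y+1$. The
$\alpha_y$-copy of the cell sees the $\alpha_{y+1}$-copy of that flag. Likewise,
a $\tau_k$-copy with $0<k<m$ sees the $\tau_{k+1}$-copy of that flag.

By (1)--(3), the first sentence holds again after the step.
\end{proof}

Lemma~\ref{lem:step} limits what the unintended worlds can do. The next lemma
shows that the intended worlds are present among them.

\begin{lemma}\label{lem:spine}
Consider a sequence of steps applied to $\M$, and a track on which it writes $n$
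times, where $n$ is a positive multiple of $P$. Suppose that the $r$-th of these
writing steps has position $-r$ and writes $\lambda_r$. Choose cells
$c_1,\dots,c_{n+P-1}$ of $\M$ on this track, where $c_r$ has position $-r$, and
has label $\lambda_r$ if $r\le n$. Then we can follow each $c_r$ through the
sequence, choosing one copy at each step, so that the following hold whenever $k$
writing steps have occurred.
\begin{enumerate}
\item For $r>k$, the cell $c_r$ exists and is hot.
\item For $r\le k$, the cell $c_r$ became cold in the $r$-th writing step. It
exists unless it has failed the keep formula of a later step.
\item The last stem world has an edge to $c_{n+P-1}$, and $c_{r+1}$ has an edge to
$c_r$ whenever both exist.
\end{enumerate}
\end{lemma}

\begin{proof}
The claims hold in $\M$ with $k=0$. In a step that does not write on the track,
choose the $\alpha$-copies. In the $k$-th writing step, choose for $c_r$ the event
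\[
\alpha_{-r}\ \text{ if } r\ge k+m,\qquad
\tau_{k+m-r}\ \text{ if } k\le r\le k+m,\qquad
\beta_{-r}\ \text{ if } r\le k .
\]
The cases agree where they overlap. The rules provide these copies, except for
cold cells that fail the keep formula. Read by decreasing $r$, the chosen events
form a run. This run extends the event $\sigma_s=\alpha_0$ of the last stem world,
because $n+P-1\ge k+m$. So (3) is preserved. The chosen copy of $c_k$ is new and
no other chosen copy is, so Lemma~\ref{lem:step} gives (1) and (2).
\end{proof}

We call the cells $c_r$ the \emph{spine} of the track.

\subsubsection{Following the Program}

The initial state of our task is
\[
s_I=\M\times(\nu_0,1)\times\dots\times(\nu_0,P),
\]
and the steps available to a plan are the $(\nu,j)$ with $\nu\ne\nu_0$. In this
subsection, $A_1,\dots,A_k$ is a sequence that consists of the $P$ steps above,
followed by any available steps. We call it \emph{complete} if it consists of the
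blocks $(\nu,1),\dots,(\nu,P)$ for the successive nodes $\nu$ of an execution.

A \emph{target} is a cold cell at position $0$. On track $0$ we require in
addition that it has a successor and that its label is a final node. A track is
\emph{lit} if there is a path from the root, along the stem of that track and
through cells at positions $1,\dots,P-1$, to a target.

\begin{lemma}\label{lem:control}
Track $0$ is lit after $A_1,\dots,A_k$ if and only if the sequence is complete.
\end{lemma}

\begin{proof}
Call a cold cell on track $0$ \emph{active} if it has a successor. After a step
with position $z$, each cold cell on this track is either new, at position $z$,
or the copy of a kept cell, at position $z+1$. There is none at position $z+2$,
as $P\ge3$. By Lemma~\ref{lem:step}, only new cells can therefore be active. So an
active cell has the label and position of the latest step, and these two data
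determine that step.

We claim that if there is an active cell after $A_r$, where $r\ge2$, then each of
$A_2,\dots,A_r$ may follow its predecessor. This is clear for $r=2$. For $r\ge3$,
the active cell is new, so its successor is the copy of a cold cell that $A_r$
kept. By the keep formula, that cell was active, and it had the label and
position of a step that $A_r$ may follow. This step is $A_{r-1}$, and the claim
follows by induction.

If track $0$ is lit, then its target is active. By the claim, each step may follow
its predecessor. The label and position of the target show that $A_k=(\nu,P)$
with $\nu$ final. So the sequence is complete.

Conversely, let the sequence be complete. Lemma~\ref{lem:spine} applies to track
$0$ with $n=k$. By induction on $r\ge2$, both $c_r$ and $c_{r-1}$ exist after
$A_r$. Indeed, just before $A_r$ the cell $c_{r-1}$ has the label and position of
$A_{r-1}$, and for $r\ge3$ it has the successor $c_{r-2}$, so it is kept. At the
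end $c_k$ is a target, and the path through $c_{k+P-1},\dots,c_k$ shows that the
track is lit.
\end{proof}

\begin{lemma}\label{lem:queue}
Let $A_1,\dots,A_k$ be complete, and let $1\le i\le4$. Track $i$ is lit at the end
if and only if the corresponding execution leaves queue $i$ non-empty.
\end{lemma}

\begin{proof}
Each step corresponds to one operation on queue $i$. The pushes come in blocks of
$P$, and there is at least one block, so Lemma~\ref{lem:spine} applies. Number the
entries of the queue $1,\dots,n$ in the order in which they are pushed. Give the
\emph{number} $r$ to the new cells of the $r$-th writing step and to all their
later copies. By Lemma~\ref{lem:step}, every cold cell has a number, its label is
the entry with that number, and its successors have smaller numbers. We show that
after every step:
\begin{enumerate}
\item[(i)] the number of each cold cell is that of an entry in the queue;
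\item[(ii)] if entry $r$ is in the queue, then the spine cell $c_r$ exists.
\end{enumerate}
A push keeps all cold cells and preserves both statements. Consider
$\cmd{pop}(T)$. Suppose that it removes entry $r$. This entry was the oldest, so
by (i) the cells with number $r$ have no successors. Their label is in $T$, so
they all fail the keep formula, and (i) is preserved. Now let $r$ be an entry that
stays. If it was the oldest, then its label is not in $T$. If it was not, then
entry $r-1$ was in the queue, and $c_r$ had the successor $c_{r-1}$. In both cases
$c_r$ is kept, and (ii) is preserved.

If the queue ends empty, then by (i) the track has no cold cell. If it ends
non-empty, then it contains its newest entry $n$. By (ii), $c_n$ is a target, and
the path through $c_{n+P-1},\dots,c_n$ shows that the track is lit.
\end{proof}

\subsubsection{Reporting to the Root}

It remains to make lit tracks visible to a goal of modal depth $1$. For
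$\ell\le s$, \emph{layer} $\ell$ consists of the stem worlds of level $\ell$. For
$1\le y\le P$, layer $s+y$ consists of the cells at position $y\bmod P$.

For $1\le\ell\le N$ we define an action $\chk_\ell$ on the frame $F^0$. The root
gets $\sigma_0$ if it satisfies $\Diamond\gate_\ell\land\neg\Diamond\gate_{\ell+1}$,
where the second conjunct is omitted for $\ell=N$. Gates get $\sigma_1$, stem
worlds of level $k$ get $\sigma_k$, and cells and flags at position $y$ get
$\alpha_y$, with the following exceptions, which get no event:
\begin{itemize}
\item the gate $\gate_\ell$;
\item if $\ell=N$, the worlds of layer $N$ that are not targets;
\item if $\ell<N$, the worlds of layer $\ell$ with no successor in layer $\ell+1$.
\end{itemize}
The preconditions have modal depth at most $1$. The action deletes the excepted
worlds and preserves all other worlds and the edges between them.

\begin{lemma}\label{lem:check}
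Apply $\chk_N,\dots,\chk_1$, in this order, after a sequence of steps. The first
stem world of a track survives if and only if the track was lit.
\end{lemma}

\begin{proof}
Only $\chk_\ell$ deletes worlds of layer $\ell$. By downward induction on $\ell$,
such a world survives if and only if, before the checks, it began a path through
layers $\ell,\dots,N$ that ended in a target.
\end{proof}

\subsection{Completing the Reduction}

Let $\Act$ consist of the available steps and the actions $\chk_\ell$. Let
$\cmd{st}_i$ be the atom of the first stem world of track $i$. The goal is
\[
\neg\Diamond\gate_1\land\Diamond\cmd{st}_0\land
\neg\Diamond\cmd{st}_1\land\neg\Diamond\cmd{st}_2\land
\Diamond\cmd{st}_3\land\Diamond\cmd{st}_4 .
\]

\begin{theorem}\label{thm:wild}
This task has a plan if and only if the instance has a match. Hence, for every
wild library $\Lib$, the problem $\PlanEx(\Lib)$ is undecidable for tasks with no
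postconditions and with preconditions and goal of modal depth at most $1$.
\end{theorem}

\begin{proof}
Only $\chk_\ell$ deletes $\gate_\ell$. It needs that gate to be present and, if
$\ell<N$, it needs $\gate_{\ell+1}$ to be gone. Every step needs $\gate_N$. So the
applicable sequences that achieve $\neg\Diamond\gate_1$ are exactly those that
consist of some steps followed by $\chk_N,\dots,\chk_1$. By Lemma~\ref{lem:check},
such a sequence is a plan if and only if its steps leave tracks $0,3,4$ lit and
tracks $1,2$ unlit. By Lemmas~\ref{lem:control} and~\ref{lem:queue}, this happens
if and only if the steps, preceded by the block of $\nu_0$, spell an execution
that leaves exactly queues $3$ and $4$ non-empty. Lemma~\ref{lem:program} gives
the equivalence. The task is over $\Lib$ and is computable from the instance.
\end{proof}

\section{The Case of Tame Libraries}\label{sec:tame}

A task uses finitely many frames, and a subclass of a tame library is tame. So we
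fix a finite tame library, with $E$, $\rho$ and $S$ as in Section~\ref{sec:crit}.
Let $\Rch(v)\subseteq E$ be the set of events reachable by a run on $v$ from a
designated event.

We use Ramsey's theorem in the following form. For each $n\ge2$ there is a number
$R(n)=2^{O(n)}$ such that any sequence of at least $R(n)$ words contains $n$
consecutive non-empty groups of words whose concatenations all have the same
idempotent image under $\rho$. To see this, colour a pair $i<j$ by the image of the
concatenation of words $i+1$ to $j$, and take a monochromatic set of $n+1$ indices.

\subsection{Positions Without a Ratchet}

The next lemma is the only place where we use tameness. It finds a letter in each
loop at which all events on one cycle have the same successors, if we ignore the
successors that cannot continue around the loop.

\begin{lemma}\label{lem:reset}
Let $u$ be a non-empty word such that $\rho(u)$ is idempotent, and let
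$\rho(vu)=\rho(v)$. There is a factorisation $u=gah$, with $a\in\Ag$, that has the
following property. Put
\[
B=\rho(hug),\qquad \Pi=\rho(a)B,\qquad
\live(p)=\{f\mid p\to_af\text{ and $f$ has a $B$-successor}\}.
\]
If $p\in\Rch(vg)$, $p\mathrel\Pi q$ and $\live(q)\ne\emptyset$, then
$\live(p)=\live(q)$.
\end{lemma}

\begin{proof}
The pair $v,uu$ does not witness wildness, so there is a position of $uu$ at which
no frame has a ratchet. This position splits one of the two copies of $u$ as
$gah$. The prefix is then $vg$ or $vug$, and these have the same image. The rotated
word is $a\,hug$. Writing $Z=\Rch(vg)$, the absence of a ratchet says:
\begin{equation}\label{eq:noratchet}
\text{if } p\in Z,\quad p\to_af\mathrel Bp\quad\text{and}\quad
p\mathrel\Pi q\mathrel\Pi q,\quad\text{then}\quad q\to_af .
\end{equation}
The hypotheses give $B\Pi=B$, $\Pi\Pi=\Pi$ and $Z\Pi=Z$. Whenever
$p\mathrel\Pi q$, there is an event $o$ with
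$p\mathrel\Pi o\mathrel\Pi o\mathrel\Pi q$, because idempotency gives arbitrarily
long $\Pi$-paths from $p$ to $q$, and a long one repeats an event. Note also that
$\live(q)\ne\emptyset$ if and only if $q$ has a $\Pi$-successor.

\emph{Claim.} If $p\in Z$, $p\mathrel\Pi q$ and $q$ has a $\Pi$-successor, then
$q\mathrel\Pi p$.

Since $p\in Z\Pi$, there is $o\in Z$ with $o\mathrel\Pi o\mathrel\Pi p$. There is
also $o'$ with $q\mathrel\Pi o'\mathrel\Pi o'$, and then $o\mathrel\Pi o'$. Choose
$f$ with $o\to_af\mathrel Bo$. By~\eqref{eq:noratchet}, $o'\to_af$, so
$o'\mathrel\Pi o$. Thus $q\mathrel\Pi o'\mathrel\Pi o\mathrel\Pi p$, which proves
the claim.

Now let $p$ and $q$ be as in the statement. By the claim, both lie in $Z$, and
they are $\Pi$-related to each other and to themselves. By symmetry, it suffices
to show $\live(p)\subseteq\live(q)$. Let $f\in\live(p)$. As $B=B\Pi$, we have
$f\mathrel Bo$ for some $o$ that has a $\Pi$-successor. Then $p\mathrel\Pi o$, so
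$o\mathrel\Pi p$ by the claim, and so $f\mathrel Bp$. Now~\eqref{eq:noratchet}
gives $q\to_af$.
\end{proof}

We call the displayed occurrence of $a$ in $u=gah$ the \emph{marked} letter.

\subsection{Bounding the Bisimulation Game}

Fix a task over the library, and let $W$ be the set of worlds of its initial
state. For each $w\in W$, add a fresh atom that is true only at $w$ and that no
action changes. This does not affect plans, and it only refines bisimilarity.

A world of a reachable state is a tuple $(w,e_1,\dots,e_n)$. We call $w$ its
\emph{origin}. We use just two facts about reachable states:
\begin{itemize}
\item worlds with the same valuation have the same origin;
\item two worlds of one state are joined by an $a$-edge if and only if they are
so joined in every coordinate.
\end{itemize}
A world \emph{lies at} $v$ if all its events belong to $\Rch(v)$. The designated
world lies at $\varepsilon$, and a run on $u$ leads from a world at $v$ to a world
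at $vu$. In the next two lemmas, $x$ and $y$ are worlds of possibly different
reachable states, and both lie at the same word $v$.

\begin{lemma}\label{lem:depth}
There is a number $D=2^{O(|W|)}$ such that $x\sim_Dy$ implies $x\sim y$.
\end{lemma}

\begin{proof}
Let $n=8\,|S|^2\,|\Ag|\,|W|+2$ and $D=R(n+1)$. Suppose that $x\sim_ky$ and
$x\not\sim_{k+1}y$ for some $k\ge D$. We build runs $x=x_0,\dots,x_k$ and
$y=y_0,\dots,y_k$ on a common word $b_0\cdots b_{k-1}$, with
\[
x_i\sim_{k-i}y_i\qquad\text{and}\qquad x_i\not\sim_{k-i+1}y_i .
\]
For $i<k$, one of $x_i,y_i$ has a successor, for some agent $b_i$, that is not
$\sim_{k-i}$-related to any $b_i$-successor of the other. We call this side the
\emph{leader} at $i$. The leader moves to that successor, and the other side moves
to a $\sim_{k-i-1}$-related $b_i$-successor.

By Ramsey's theorem, $b_0\cdots b_{k-1}=w\,u_0u_1\cdots u_n\,w'$, where the $u_c$
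are non-empty and have the same idempotent image. Put $v'=vwu_0$. For each
$c\ge1$, apply Lemma~\ref{lem:reset} to $v'$ and $u_c$, obtaining
$u_c=g_ca_ch_c$. If the marked letter is $b_i$, then colour $c$ by $\rho(g_c)$,
$a_c$, $\rho(h_c)$, the origin of $x_i$, and the leader at $i$. By the choice of
$n$, three even indices $c$ have the same colour. Let $b_i,b_j,b_l$, with
$i<j<l$, be their marked letters.

These three factorisations share the letter $a$, the relations $B$ and $\Pi$, the
map $\live$, and the set $Z=\Rch(v'g_c)$. All events of $x_i$ and $y_i$ belong to
$Z$. The worlds $x_i,y_i,x_j,y_j$ have the same origin. Since the three indices
are even, the words $b_{i+1}\cdots b_{j-1}$ and $b_{j+1}\cdots b_{l-1}$ both have
the form $h\,u\cdots u\,g$ with at least one full factor, so both have image $B$.
Let $e_0,\dots,e_k$ be any one event coordinate of either run. Then
$e_i\mathrel\Pi e_j$ and $e_{j+1}\in\live(e_j)$, so Lemma~\ref{lem:reset} gives
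\begin{equation}\label{eq:live}
e_{j+1}\in\live(e_j)=\live(e_i).
\end{equation}

Say that the leader at $j$ is the $x$-side. By~\eqref{eq:live} and the equality of
origins, $x_i\to_ax_{j+1}$. Hence $y_i\to_ay'$ for some
$y'\sim_{k-i-1}x_{j+1}$. The world $x_{j+1}$ starts a run on
$b_{j+1}\cdots b_{l-1}$, a word of length at most $k-i-1$, and so $y'$ starts one
too. Every event of $y'$ therefore has a $B$-successor. By~\eqref{eq:live} for the
$y$-side and the equality of origins, $y_j\to_ay'$. Since $k-i-1\ge k-j$, we have
$y'\sim_{k-j}x_{j+1}$. This contradicts the choice of $x_{j+1}$.
\end{proof}

This shortcut argument is related to the reducible path property of locally
tabular logics~\cite{SS16}. It already shows that there are finitely many
reachable states, because $\sim_D$ has finitely many classes. Their number is a
tower of height about $D$, however. For an elementary bound we allow one move of
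the game to be a whole path, as in the approximants of observational
equivalence~\cite{KS90}, and we show that a constant number of moves is enough.

The \emph{trace} of a path lists its agents and the valuations of its worlds
after the first. We write $x\approx^d_0y$ if $x$ and $y$ have the same valuation.
We write $x\approx^d_{k+1}y$ if, in addition, every path of length $\ell$ from
either world, where $1\le\ell\le d$, is matched by a path with the same trace from
the other world, such that the end points are $\approx^{d-\ell}_k$-related.
Induction shows that ${\approx^d_{k+1}}\subseteq{\approx^d_k}$ and, using paths of
length $1$, that ${\approx^d_d}\subseteq{\sim_d}$.

\begin{lemma}\label{lem:alt}
Let $\eta=R(5)$, which depends only on the library. For all $d$, if
$x\approx^d_\eta y$, then $x\approx^d_ky$ for every $k$.
\end{lemma}

\begin{proof}
Otherwise, $x\approx^d_ky$ and $x\not\approx^d_{k+1}y$ for some $k\ge\eta$.
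Starting from $x_0=x$, $y_0=y$ and $d_0=d$, we construct $x_i$, $y_i$ and $d_i$ for
$i\le k$, with
\[
x_i\approx^{d_i}_{k-i}y_i\qquad\text{and}\qquad x_i\not\approx^{d_i}_{k-i+1}y_i .
\]
For $i<k$, there is a non-empty path from one of $x_i,y_i$, the \emph{challenge}
of round $i$, with the following property. If $d_{i+1}\ge0$ is $d_i$ minus its
length, then no path with the same trace from the other world has an end point
that is $\approx^{d_{i+1}}_{k-i}$-related to the end point of the challenge. We
match the challenge by a path whose end point is
$\approx^{d_{i+1}}_{k-i-1}$-related instead, and we call the two end points
$x_{i+1}$ and $y_{i+1}$. Joining the rounds gives an $x$-path and a $y$-path with
the same trace.

By Ramsey's theorem, there are five consecutive groups of rounds whose words
$u_0,\dots,u_4$ have the same idempotent image. Let $i$ be the first round of
$u_1$. Let $v'$ be $v$ followed by the word of all rounds before $i$. Then $v'$
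ends with $u_0$, and $y_i$ lies at $v'$. Apply Lemma~\ref{lem:reset} to $v'$ and
$u_2$, obtaining $u_2=gah$. The marked letter lies in some round $j$ with
$i<j<k-1$. Say that the challenge of round $j$ starts at $x_j$.

The $x$-path from $x_i$ to $x_{j+1}$ has length $d_i-d_{j+1}$. It is therefore
matched by a \emph{second path} from $y_i$, to a world $y'$ with
$x_{j+1}\approx^{d_{j+1}}_{k-i-1}y'$. As $k-i-1\ge k-j\ge1$, we get
\begin{equation}\label{eq:good}
x_{j+1}\approx^{d_{j+1}}_{k-j}y' .
\end{equation}
In particular, the second path can be prolonged to match the rest of the $x$-path.
We now have two paths from $y_i$ with the same trace, and their word begins with
$u_1\,gah\,u_3u_4$. Let $z$ and $\hat z$ be the worlds just before the marked
letter on the $y$-path and on the second path. They have the same origin. Let
$\hat z'$ be the world after $\hat z$ on the second path.

We show that $z\to_a\hat z'$. Fix an event coordinate, and let $e,p,\hat p$ be the
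events of $y_i,z,\hat z$ in it. Since $e\in\Rch(v')=\Rch(v'gah)$, there is
$o\in\Rch(v'g)$ with $o\to_{ah}e$. As $\rho(ahu_1g)=\Pi$, we have $o\mathrel\Pi p$
and $o\mathrel\Pi\hat p$. After the marked letter, both paths continue with
$hu_3u_4$, whose image is $B\rho(ah)$. So the next event on the $y$-path belongs to
$\live(p)$, and the next event on the second path belongs to $\live(\hat p)$.
Lemma~\ref{lem:reset} gives $\live(p)=\live(o)=\live(\hat p)$. This holds in every
event coordinate, so $z\to_a\hat z'$.

Now follow the $y$-path from $y_j$ to $z$, take the edge to $\hat z'$, and follow
the second path to $y'$. This path has the trace of the challenge of round $j$.
By~\eqref{eq:good}, it contradicts the choice of that challenge.
\end{proof}

\subsection{Completing the Decision Procedure}

\begin{theorem}\label{thm:tame}
Every task over a tame library has finitely many reachable states up to
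bisimilarity, so breadth-first search through contractions decides it. For each
finite tame library, the search takes elementary time.
\end{theorem}

\begin{proof}
If two worlds lie at the same word and are $\approx^D_\eta$-related, then they are
$\approx^D_D$-related by Lemma~\ref{lem:alt}. Hence they are $\sim_D$-related, and
they are bisimilar by Lemma~\ref{lem:depth}.

Let $n_0=2^{|\Prp|}$, counting the added atoms. There are at most
$T=(|\Ag|\,n_0+1)^D$ traces of length at most $D$. For $d\le D$, the
$\approx^d_{k+1}$-class of a world is determined by its valuation and by a set of
pairs, each consisting of a trace and the class of an end point. So $\approx^d_k$
has at most $n_k$ classes, where $n_{k+1}=n_0\,2^{Tn_k}$.

Whether a world lies at $v$ depends only on the set $\Rch(v)\subseteq E$.
Therefore the worlds that are reachable from the designated world, in all
reachable states together, fall into at most $2^{|E|}n_\eta$ bisimilarity classes.
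This bounds both the number of contractions and the number of worlds in each.
For a fixed library $\eta$ is constant, so the bound is elementary in the size of
the task. Updating and contracting a state, evaluating the goal, and comparing two
states for bisimilarity all take time polynomial in this bound and the size of
the task.
\end{proof}

\begin{remark}
The two lemmas never inspect a precondition or a postcondition. The theorem
therefore also holds when these formulas and the goal use common knowledge or the
modal $\mu$-calculus.
\end{remark}

\section{Frame Conditions and Modal Depth}\label{sec:cons}

The states of Section~\ref{sec:wild} are not reflexive, transitive or serial. We
now show that conditions of this kind on the states do not restore decidability.
A \emph{Horn condition} is a first-order sentence about the relations $\to_a$,
without equality, that consists of a quantifier prefix and a conjunction of
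clauses with at most one positive atom each. We also require that it holds in the
one-point frame with a loop for every agent. Reflexivity, seriality, symmetry,
transitivity and the Euclidean property are Horn conditions. So is
\emph{commutativity}: if $x\to_ay\to_bz$, then $x\to_by'\to_az$ for some $y'$.

\begin{proposition}\label{prop:horn}
Every task over $\Lib$ without postconditions can be effectively transformed into
one with the same plans, the same event frames, the same modal depths and no
postconditions, such that:
\begin{enumerate}
\item all relations of the initial state are total;
\item every reachable state satisfies every Horn condition that holds in all
frames of $\Lib$.
\end{enumerate}
\end{proposition}

\begin{proof}
Add a world $*$ to the initial state. Give each world $w$, including $*$, a fresh
atom $[w]$ that is true only there, and make all relations total. Let
$\varphi\mapsto\varphi^\dagger$ fix atoms, commute with the Boolean connectives,
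and satisfy
\[
(K_a\varphi)^\dagger=\bigwedge_{w\ne*}\Big([w]\to
K_a\Big(\big(\textstyle\bigvee_{w\to_aw'}[w']\big)\to\varphi^\dagger\Big)\Big),
\]
where $\to_a$ is the old relation. Replace each precondition $\varphi$ by
$[*]\lor\varphi^\dagger$, and replace the goal by its translation.

By induction on the sequence of actions, the worlds of the new state with origin
other than $*$ are exactly the worlds of the old state, and $\varphi^\dagger$ holds
at such a world if and only if $\varphi$ holds there in the old state. Indeed, an
edge between two such worlds is an old edge exactly when their origins are joined
in the old initial state. So the plans are the same.

After actions with frames $F_1,\dots,F_n$, the world $(*,e_1,\dots,e_n)$ exists for
every tuple of events. Forgetting the origin is thus a surjection onto the direct
product $F_1\times\dots\times F_n$, and it preserves and reflects edges. Hence the
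state and the product satisfy the same sentences without equality. Horn sentences
are preserved by direct products~\cite{Horn51}, and for $n=0$ the product is the
one-point frame with loops.
\end{proof}

Theorem~\ref{thm:main} now follows from Theorems~\ref{thm:wild} and~\ref{thm:tame}
and Propositions~\ref{prop:pspace} and~\ref{prop:horn}.

By Example~\ref{ex:wild}(a)--(c), we recover undecidability at modal depth $1$ for
S4, KTB, two-agent S5 and all weaker logics~\cite{Ach26}, now with fixed frames of
at most three events. Example~\ref{ex:wild}(d) gives undecidability for a single
frame, with all reachable states in KD45. The frames of Example~\ref{ex:wild}(c)
are commutative, so we also obtain the following.

\begin{corollary}\label{cor:comm}
For two or more agents, plan existence is undecidable even when all relations, in
the actions and in all reachable states, are commuting equivalence relations.
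\end{corollary}

\begin{remark}\label{rem:comm}
Corollary~\ref{cor:comm} contradicts Theorem~3 of the extended version
of~\cite{BFMT23}, which states that this problem is decidable. That theorem rests
on Lemma~4 of the same paper, which bounds the size of a contracted commutative S5
state in terms of the numbers of agents and atoms. There is no such bound. On
$\{1,\dots,n\}^2$, let agent $a$ know the first coordinate, let agent $b$ know the
second, and let $p$ hold at $(i,j)$ when $i\le j$. Put
\[
\psi_0=\bot,\qquad \varphi_{k+1}=K_a(p\lor\psi_k),\qquad
\psi_{k+1}=K_b(\neg p\lor\varphi_{k+1}).
\]
Then $\varphi_k$ defines $i\le k$ and $\psi_k$ defines $j\le k$, so no two worlds
are bisimilar. This is the classical fact that $\mathrm{S5}\times\mathrm{S5}$ is
not locally tabular; see~\cite{SS24}.
\end{remark}

Finally, we can restrict the frames and the modal depth together.

\begin{corollary}
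Restrict $\PlanEx(\Lib)$ by bounding the modal depth of preconditions by $d$, and
by either forbidding postconditions or bounding their modal depth by $d'$. The
restricted problem is decidable if and only if $\Lib$ is tame or the restriction
allows only propositional pre- and postconditions.
\end{corollary}

\begin{proof}
Plan existence with propositional pre- and postconditions is decidable for
arbitrary frames~\cite{YWL13,AMP14}. By Theorem~\ref{thm:main}, the only remaining
case is a wild library with $d=0$ and $d'\ge1$. Take a task from
Theorem~\ref{thm:wild}, and add an atom $\cmd{ok}$ that is initially true
everywhere. Let $\varphi^\circ$ be $\varphi$ with each $K_a\psi$ replaced by
$K_a(\cmd{ok}\to\psi^\circ)$. Set $\post(e)(\cmd{ok})=\cmd{ok}\land\pre(e)^\circ$,
replace all preconditions by $\top$, and replace the goal $\varphi$ by
$\cmd{ok}\land\varphi^\circ$. After any sequence of actions, the worlds that
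satisfy $\cmd{ok}$ form the model reached in the old task. The designated world
satisfies $\cmd{ok}$ if and only if the sequence was applicable there. So the
plans are the same.
\end{proof}

\section{Conclusions}

We have determined which event frames make plan existence decidable. The answer
is the same for arbitrary pre- and postconditions as for preconditions of modal
depth $1$ with no postconditions. Once preconditions can refer to knowledge at
all, the criterion is whether some loop has a ratchet at every position.

\paragraph*{Beyond frames}
The dichotomy does not cover restrictions that tie the preconditions of different
events together. \emph{Separable} actions, whose preconditions are mutually
inconsistent, never increase the number of worlds, and they give a decidable
problem over any library~\cite{BA11,BCPS20}. Our reduction violates separability
in rule (R4), where a hot cell receives two events. We do not know whether the
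dichotomy extends to libraries in which specified pairs of events must have
inconsistent preconditions.

\paragraph*{Complexity}
Theorem~\ref{thm:tame} bounds the running time by a tower of exponentials whose
height depends on the library through Ramsey's theorem. We have not tried to
minimise this height, and the exact complexity for an arbitrary tame library
remains open.

\begin{thebibliography}{99}

\bibitem{Ach26} A.~Achilleos. An undecidability proof for the plan existence
problem. arXiv:2604.22736, 2026.

\bibitem{AB13} G.~Aucher and T.~Bolander. Undecidability in epistemic planning.
In \emph{IJCAI}, 2013.

\bibitem{AMP14} G.~Aucher, B.~Maubert, and S.~Pinchinat. Automata techniques for
epistemic protocol synthesis. In \emph{Strategic Reasoning}, 2014.
arXiv:1404.0844.

\bibitem{BMS98} A.~Baltag, L.~S. Moss, and S.~Solecki. The logic of public
announcements, common knowledge, and private suspicions. In \emph{TARK}, 1998.

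\bibitem{BA11} T.~Bolander and M.~B. Andersen. Epistemic planning for single- and
multi-agent systems. \emph{Journal of Applied Non-Classical Logics}, 21(1), 2011.

\bibitem{BCPS20} T.~Bolander, T.~Charrier, S.~Pinchinat, and F.~Schwarzentruber.
DEL-based epistemic planning: Decidability and complexity.
\emph{Artificial Intelligence}, 287:103304, 2020.

\bibitem{BJS15} T.~Bolander, M.~H. Jensen, and F.~Schwarzentruber. Complexity
results in epistemic planning. In \emph{IJCAI}, 2015.

\bibitem{IPC26} L.~Bonassi, A.~Burigana, J.~Espasa Arxer, F.~Fabiano,
F.~Percassi, and E.~Scala. The 2026 International Planning Competition.
arXiv:2612.01395, 2026.

\bibitem{BFMT23} A.~Burigana, P.~Felli, M.~Montali, and N.~Troquard. A semantic
approach to decidability in epistemic planning. In \emph{ECAI}, 2023. Extended
version: arXiv:2307.15485.

\bibitem{CMS16} T.~Charrier, B.~Maubert, and F.~Schwarzentruber. On the impact of
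modal depth in epistemic planning. In \emph{IJCAI}, 2016.

\bibitem{FS05} B.~Finkbeiner and S.~Schewe. Uniform distributed synthesis.
In \emph{LICS}, 2005.

\bibitem{Horn51} A.~Horn. On sentences which are true of direct unions of
algebras. \emph{Journal of Symbolic Logic}, 16(1), 1951.

\bibitem{KS90} P.~C. Kanellakis and S.~A. Smolka. CCS expressions, finite state
processes, and three problems of equivalence.
\emph{Information and Computation}, 86(1), 1990.

\bibitem{Koz77} D.~Kozen. Lower bounds for natural proof systems.
In \emph{FOCS}, 1977.

\bibitem{MPS19} B.~Maubert, S.~Pinchinat, and F.~Schwarzentruber. Reachability
games in dynamic epistemic logic. In \emph{IJCAI}, 2019. arXiv:1905.12422.

\bibitem{Post46} E.~L. Post. A variant of a recursively unsolvable problem.
\emph{Bulletin of the American Mathematical Society}, 52, 1946.

\bibitem{Sad06} T.~Sadzik. Exploring the iterated update universe. Report
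PP-2006-26, ILLC, University of Amsterdam, 2006.

\bibitem{SS16} I.~Shapirovsky and V.~Shehtman. Local tabularity without
transitivity. In \emph{Advances in Modal Logic}, volume~11, 2016.

\bibitem{SS24} I.~Shapirovsky and V.~Sliusarev. Locally tabular products of modal
logics. arXiv:2404.01670, 2024.

\bibitem{WS91} A.~Weber and H.~Seidl. On the degree of ambiguity of finite
automata. \emph{Theoretical Computer Science}, 88(2), 1991.

\bibitem{YWL13} Q.~Yu, X.~Wen, and Y.~Liu. Multi-agent epistemic explanatory
diagnosis via reasoning about actions. In \emph{IJCAI}, 2013.

\end{thebibliography}

\end{document}
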